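\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hh}{\dot{\mathbb H}}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\vl}{\vec\lambda}

\begin{document}

\title[An elementary proof of Gevrey regularity]{An elementary proof of Gevrey regularity for dissipative equations with homogeneous nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bae and Biswas on Gevrey regular solutions of $u_t+\Lambda^\kappa u=T_0(T_1u\cdots T_nu)$ with data in critical and subcritical $L^p$-based Sobolev spaces. The solution is written as a sum of band-limited functions, each labelled by a bound for its spectral radius. Labels add under multiplication, so the exponential weight passes through the nonlinearity at no cost. The estimates use only the inequalities of H\"older and Young. No Kato--Ponce inequality, paraproduct, Sobolev product law or multiplier theorem is needed. The proof removes the structural conditions on the orders of the $T_i$ and reaches rougher data than the original argument. We also show that the statement as printed needs a lower bound on the Sobolev index, and that our bound is sharp up to one borderline case.
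\end{abstract}

\maketitle

\section{INTRODUCTION}

Solutions of many dissipative equations become analytic in space as soon as $t>0$, and a lower bound on the radius of analyticity yields decay rates for all their derivatives \cite{FT,OT1}. We study this smoothing effect for
\begin{equation}\label{eq}
u_t+\Lambda^\kappa u=G(u),\qquad G(u)=T_0\big(T_1u\cdots T_nu\big),\qquad u(0)=u_0,
\end{equation}
on $\R^d$. Here $\Lambda=(-\Delta)^{1/2}$, $\kappa>1$, $n\ge2$, and the $T_i$ are linear operators of finite order. The Navier--Stokes and subcritical quasi-geostrophic equations are of this type. The main theorem of Bae and Biswas \cite[Theorem 2.1]{BB} gives, for data in $\hh^{\beta_0}_p$, a solution whose radius of analyticity is at least a multiple of $t^{1/\kappa}$. The solution is global if the data are small in the critical space. Our purpose is to prove this theorem by elementary means.

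\subsection*{Analyticity}
The method of Gevrey norms is due to Foias and Temam \cite{FT}. It is simplest when the norm depends only on $|\hat u|$, because the inequality $e^{a|\xi+\xi'|}\le e^{a|\xi|}e^{a|\xi'|}$ can then be used pointwise. This is the case in $L^2$ \cite{HS,CGZ} and in spaces modelled on the Wiener algebra \cite{OT2,BS,Bae}. For example, Chemin, Gallagher and Zhang \cite{CGZ} treat $p=\kappa=2$ and $T_1=\dots=T_n=I$ by a short argument based on Plancherel's theorem and the Sobolev product law.

For $p\ne2$ this pointwise argument is not available. Gruji\'c and Kukavica \cite{GK} estimate the holomorphic extension of the solution instead. Lemari\'e-Rieusset \cite{LR} replaces $|\xi|$ by its $\ell^1$ version and expands the weighted product by means of Hilbert transforms and Poisson kernels; see also \cite{BBT}. The proof in \cite{BB} combines this expansion with the Kato--Ponce inequality, the Sobolev inequality and H\"ormander's multiplier theorem. The Kato--Ponce inequality rests in turn on paraproducts, square functions and maximal functions. For the supercritical quasi-geostrophic equation, Li \cite{Li} uses bilinear multiplier estimates.

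\subsection*{The method}
If $f_1,\dots,f_n$ have spectra in balls of radii $\lambda_1,\dots,\lambda_n$, their product has spectrum in the ball of radius $\lambda_1+\dots+\lambda_n$. A dyadic decomposition rounds this radius up to a power of two, and the rounding destroys an exponential weight. We therefore do not round. We write $u=\sum U_\lambda$, where $\lambda$ runs over \emph{all positive rationals} and $U_\lambda$ has spectrum in $\{\lambda/4\le|\xi|\le\lambda\}$. Such a decomposition is far from unique, so we take the family $(U_\lambda)$ itself as the unknown. It solves a system in a weighted $\ell^1$ space, and the whole nonlinear estimate is one computation (Lemma \ref{lem:main}).

Several ingredients are borrowed. Expansions in entire functions of exponential type go back to Bernstein and Nikol'skii \cite{Ni}. The time weights are those of Weissler and Kato \cite{We,Ka}, and the use of the subadditivity of $t^{1/\kappa}$ is taken from \cite{LR,BB}. The closest precedents we know for our norm are the Wiener algebra arguments cited above and the exponentially weighted modulation spaces of Wang, Zhao and Guo \cite{WZG}; see also \cite{HW}. Those spaces are built on unit frequency cubes and so are not invariant under dilations, which matters for critical data.

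\subsection*{Range of exponents}
The statement in \cite{BB} is false for some of the negative indices $\beta_0$ that it allows (Proposition \ref{prop}). We prove it under the lower bound \eqref{low}, which is strictly weaker than the one needed by the original argument. The lifespan exponent and a numerical constant also need correction. Remarks \ref{rem:range} and \ref{rem:const} give the exact comparison, including one borderline case that we do not decide.

Section 2 contains the results and Section 3 their consequence for decay. The proofs are in Sections 4 and 5. The Appendix proves the standard estimates for band-limited functions that we use.

\section{MAIN RESULTS}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $p'$ for the conjugate exponent, and $\|f\|_{\hh^\zeta_p}=\|\Lambda^\zeta f\|_p$. For $\zeta<d/p$, the space $\hh^\zeta_p=\Lambda^{-\zeta}L^p$ is a Banach space continuously embedded in $\mathcal S'$. We assume that there are $\alpha_0,\dots,\alpha_n\ge0$ such that
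\begin{equation}\label{Ti}
\|T_if\|_{\hh^\zeta_r}\le C_{\zeta,r}\|f\|_{\hh^{\zeta+\alpha_i}_r}\quad(\zeta\in\R,\ 1<r<\infty),\qquad T_i\Lambda=\Lambda T_i .
\end{equation}
The $T_i$ need not be Fourier multipliers. The critical index is
\[
\beta_c=\frac dp-\frac1{n-1}\Big(\kappa-\sum_{i=0}^n\alpha_i\Big).
\]
A \emph{mild solution} of \eqref{eq} is a function $u\in C([0,T];\hh^{\beta_0}_p)$ such that
\begin{equation}\label{mild}
u(t)=e^{-t\Lambda^\kappa}u_0+\int_0^te^{-(t-s)\Lambda^\kappa}G(u(s))\,ds .
\end{equation}
Here the $T_iu(s)$ are functions for $s>0$, their product is taken pointwise, and the integral is a Bochner integral in $\hh^{\beta_0}_p$. When $T=\infty$, the right endpoint is omitted from all time intervals.

Let $\Lambda_1$ be the multiplier with symbol $|\xi|_1=|\xi_1|+\dots+|\xi_d|$, and fix any $c>0$. As in \cite{BB}, put
\[
\|f\|_{Gv(t,\zeta,p)}=\big\|e^{ct^{1/\kappa}\Lambda_1}\Lambda^\zeta f\big\|_p .
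\]
Given $\beta>0$, define
\[
\G_T(u)=\max_{\theta\in\{0,\beta\}}\ \sup_{0<t\le T}t^{\theta/\kappa}\|u(t)\|_{Gv(t,\beta_0+\theta,p)},
\qquad
K=\max_{\theta\in\{0,\beta\}}\big\|\Lambda^\theta e^{c\Lambda_1-\Lambda^\kappa}\big\|_{L^p\to L^p}.
\]
The constant $K$ is finite by Lemma \ref{lem:lin}. It is the best constant in the estimate of $\G_\infty$ for the linear equation.

\begin{theorem}\label{thm}
Let $\kappa>1$, $n\ge2$ and $1<p<\infty$, and assume \eqref{Ti}. Suppose that $\beta_c\le\beta_0<d/p$ and
\begin{equation}\label{low}
\beta_0+\alpha_0>-\min\Big\{\frac d{p'},\ \frac{(n-1)d}p\Big\}.
\end{equation}
Then there are $\epsilon>0$ and $\beta\in(0,\kappa/n)$, with $\beta_0+\beta>0$, such that the following holds for every $u_0\in\hh^{\beta_0}_p$.
\begin{enumerate}
\item[(i)] For some $T=T(u_0)>0$ there is a mild solution $u\in C([0,T];\hh^{\beta_0}_p)$ with
\[
\G_T(u)\le2\|u_0\|_{\hh^{\beta_0}_p}.
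\]
\item[(ii)] If $\beta_0>\beta_c$, this solution extends to $T=\epsilon\|u_0\|_{\hh^{\beta_0}_p}^{-\kappa/(\beta_0-\beta_c)}$. If $\beta_0=\beta_c$ and $\|u_0\|_{\hh^{\beta_c}_p}<\epsilon$, it extends to $T=\infty$. In both cases
\[
\G_T(u)\le\big(K+\tfrac12\big)\|u_0\|_{\hh^{\beta_0}_p}.
\]
\end{enumerate}
\end{theorem}

The proof is unchanged if $u$ is vector valued and the product is replaced by a fixed $n$-linear map. The next result shows that \eqref{low} cannot be omitted.

\begin{proposition}\label{prop}
Suppose that $\beta_0\le-d/p'$ or $\beta_0<-d/p$. Then there is a real $f\in\hh^{\beta_0}_p$ such that, for all $\varepsilon,T>0$, the problem $u_t-\Delta u=u^2$, $u(0)=\varepsilon f$, has no real mild solution in $C([0,T];\hh^{\beta_0}_p)$.
\end{proposition}

\begin{remark}[The hypotheses]\label{rem:range}
Besides $\beta_c\le\beta_0<d/p$, Theorem 2.1 of \cite{BB} assumes
\begin{equation}\label{BBhyp}
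\sum_{i=0}^n\alpha_i\le\kappa,\qquad
\min_{1\le i\le n}\alpha_i>\max\Big\{\frac1n\sum_{i=1}^n\alpha_i-\frac d{np},\ \frac1{n-1}\Big(\sum_{i=0}^n\alpha_i-\kappa\Big)\Big\}.
\end{equation}
We do not assume \eqref{BBhyp}. On the other hand, \eqref{low} is not stated in \cite{BB}. For $u_t-u_{xx}=u^2$ on $\R$ with $p=2$, all the hypotheses of \cite{BB} hold when $-\frac32\le\beta_0\le-\frac12$, and Proposition \ref{prop} shows that the conclusion fails.

The argument of \cite{BB} places the product in some $\hh^\zeta_p$ with $\zeta>0$, applies $T_0$, and then uses the semigroup to raise the index. To arrive in $\hh^{\beta_0}_p$ it therefore needs $\beta_0+\alpha_0>0$. Thus Theorem \ref{thm} covers every case reached by that argument. By Proposition \ref{prop}, neither term of the minimum in \eqref{low} can be increased in general, and equality cannot be allowed in the first. We do not treat the remaining borderline $p>n$, $\beta_0+\alpha_0=-(n-1)d/p$. Related restrictions for semilinear heat equations appear in \cite{Wu,MT}.
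\end{remark}

\begin{remark}[The constants]\label{rem:const}
In \cite{BB} the exponent in the lifespan is printed as $(\beta_0-\beta_c)/\kappa$. This is a misprint for its reciprocal, which is what both scaling and the proof there give.

Also, \cite{BB} states the bound in (ii) with the constant $2$, for $c|\xi|_1<|\xi|/4$. If $p=2$, we recover this, since then $K\le\max_\theta\sup_{x>0}x^\theta e^{x/4-x^\kappa}\le e^{1/4}<\frac32$. For general $p$ the constant $2$ fails even when $G=0$. Indeed, $e^{-c\Lambda_1}$ is a contraction on $L^p$, so $K\ge\|e^{-\Lambda^\kappa}\|_{L^p\to L^p}$. As $\kappa\to\infty$, the symbol $e^{-|\xi|^\kappa}$ tends almost everywhere to the indicator of the unit ball. By Fefferman's theorem \cite{Fe}, this is not an $L^p$ multiplier when $d\ge2$ and $p\ne2$, so in that case $K\to\infty$.
\end{remark}

\section{APPLICATION: DECAY OF SOBOLEV NORMS}

The decay estimates of \cite{BB} rest on the following bound, which can be read off from our construction.

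\begin{cor}\label{cor}
The global solution in Theorem \ref{thm}\,(ii) satisfies
\[
\|\Lambda^\zeta u(t)\|_p\le C_\zeta\,t^{-(\zeta-\beta_c)/\kappa}\|u_0\|_{\hh^{\beta_c}_p},\qquad \zeta>\beta_c,\quad t>0 .
\]
\end{cor}

For the Navier--Stokes equations, $n=\kappa=2$, $\alpha_0=1$, $\alpha_1=\alpha_2=0$ and $\beta_c=\frac dp-1$. For the quasi-geostrophic equation with $1<\kappa\le2$, the orders are the same and $\beta_c=\frac2p+1-\kappa$. In both cases $\beta_c+\alpha_0>0$, so the theorem and the corollary apply for all $1<p<\infty$.

\section{PROOFS OF MAIN RESULTS}

Constants denoted by $C$ do not depend on frequencies, times or the functions being estimated. We put $b=4dc$.

\subsection{Band-limited functions}
For $\lambda>0$, let $\A_\lambda$ be the closed subspace of $L^p$ consisting of the functions with spectrum in $\{\lambda/4\le|\xi|\le\lambda\}$. We call its elements \emph{blocks}. Fix a real radial $\chi\in C_c^\infty(\R^d)$ that equals $1$ for $|\xi|\le\frac12$ and vanishes for $|\xi|\ge1$. The letter $\mu$ always denotes an element of $2^\Z$, and
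\[
P_\mu=\chi(D/\mu)-\chi(2D/\mu).
\]
Thus $P_\mu$ maps $L^p$ into $\A_\mu$, and $g=\sum_\mu P_\mu g$ in $L^r$ whenever $g\in L^r$, $1<r<\infty$. We shall use the elementary bound
\begin{equation}\label{sum}
\sum_\mu\mu^\rho e^{-\tau\mu}\le C_\rho\,\tau^{-\rho},\qquad \rho,\tau>0 .
\end{equation}
The first lemma collects inequalities of Bernstein type. It is proved in the Appendix.

\begin{lemma}\label{lem:block}
The operators $\Lambda^\zeta$, $\Lambda_1$, $e^{-t\Lambda^\kappa}$ and $T_i$ map $\A_\lambda$ into itself. For $f\in\A_\lambda$, $\zeta\in\R$, $t\ge0$ and $p\le r\le\infty$,
\begin{align}
\|\Lambda^\zeta f\|_r&\le C\lambda^{\zeta+\frac dp-\frac dr}\|f\|_p, &
\|T_if\|_p&\le C\lambda^{\alpha_i}\|f\|_p,\label{bern}\\
\|c\Lambda_1f\|_p&\le b\lambda\|f\|_p, &
\|e^{-t\Lambda^\kappa}f\|_p&\le Ce^{-(b+1)t^{1/\kappa}\lambda}\|f\|_p.\label{heat}
\end{align}
In particular, $\|f\|_{Gv(t,\zeta,p)}\le C\lambda^\zeta e^{bt^{1/\kappa}\lambda}\|f\|_p$. Moreover, $\|P_\mu g\|_p\le C\mu^{\frac dr-\frac dp}\|g\|_r$ for $1\le r\le p$.
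\end{lemma}

The next lemma is the only product estimate we need.

\begin{lemma}\label{lem:prod}
Let $\max\{p,n\}<q<\infty$, $f_i\in\A_{\lambda_i}$ and $\ell=\lambda_1+\dots+\lambda_n$. Then $P_\mu(f_1\cdots f_n)$ vanishes if $\mu>4\ell$. Otherwise it belongs to $\A_{\min\{\mu,\ell\}}$, and
\[
\|P_\mu(f_1\cdots f_n)\|_p\le C\mu^{\frac{nd}q-\frac dp}\prod_{i=1}^n\lambda_i^{\frac dp-\frac dq}\|f_i\|_p .
\]
\end{lemma}

\begin{proof}
The spectrum of $P_\mu(f_1\cdots f_n)$ lies in $\{\mu/4\le|\xi|\le\min\{\mu,\ell\}\}$, which gives the first two claims. For the estimate we may assume that $\lambda_1$ is the largest of the $\lambda_i$ and that $\mu\le4n\lambda_1$. Put $r=\min\{p,q/n\}$ and $\frac1{q_1}=\frac1r-\frac{n-1}q$, so that $p\le q_1\le q$. Lemma \ref{lem:block} and H\"older's inequality give
\[
\|P_\mu(f_1\cdots f_n)\|_p\le C\mu^{\frac dr-\frac dp}\|f_1\|_{q_1}\prod_{i\ge2}\|f_i\|_q
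\le C\mu^{\frac dr-\frac dp}\lambda_1^{\frac{nd}q-\frac dr}\prod_{i=1}^n\lambda_i^{\frac dp-\frac dq}\|f_i\|_p .
\]
Since $\frac{nd}q-\frac dr\le0$, we may replace $\lambda_1$ by $\mu/4n$ in the factor that carries this exponent.
\end{proof}

\subsection{A system for the blocks}
Put $\sigma=\frac dp-\beta_0>0$. Condition \eqref{low} says that $\sigma-\alpha_0<\min\{d,nd/p\}$. We can therefore fix $q$ with
\[
\max\{p,n\}<q<\infty,\qquad \frac{\sigma-\alpha_0}n<\frac dq<\sigma .
\]
The numbers
\[
\beta=\sigma-\frac dq,\qquad \theta_i=\beta+\alpha_i\ \ (1\le i\le n),\qquad \omega=\sum_{i=1}^n\theta_i,\qquad \eta=\alpha_0+\frac{nd}q-\sigma
\]
are all positive, and so is $\beta_0+\beta=\frac dp-\frac dq$. By the definition of $\beta_c$,
\begin{equation}\label{scal}
\eta+\omega=\sum_{i=0}^n\alpha_i+(n-1)\sigma=\kappa(1-\delta),\qquad\text{where}\quad\delta=\frac{(n-1)(\beta_0-\beta_c)}\kappa\ge0 .
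\end{equation}
In particular $n\beta\le\omega<\kappa$. We allow $T=\infty$ only when $\delta=0$, and then $T^\delta$ means $1$.

Consider families $U=(U_\lambda)_{\lambda\in\Q_+}$ of continuous functions $U_\lambda:(0,T]\to\A_\lambda$, and set
\[
|U|_{\theta,T}=\sup_{0<t\le T}\ t^{\theta/\kappa}\sum_\lambda\lambda^{\beta_0+\theta}e^{bt^{1/\kappa}\lambda}\|U_\lambda(t)\|_p,
\qquad
\|U\|_T=\max_{1\le i\le n}|U|_{\theta_i,T}.
\]
The families with $\|U\|_T<\infty$ form a Banach space $X_T$. By Lemma \ref{lem:block} and the triangle inequality,
\begin{equation}\label{togev}
\G_T\Big(\sum_\lambda U_\lambda\Big)\le C\big(|U|_{0,T}+|U|_{\beta,T}\big).
\end{equation}

The linear solution $w(t)=e^{-t\Lambda^\kappa}u_0$ is the sum of the family $L$ given by $L_\mu(t)=e^{-t\Lambda^\kappa}P_\mu u_0$ for $\mu\in2^\Z$, and $L_\lambda=0$ for all other $\lambda$.

\begin{lemma}\label{lem:lin}
For $\theta>0$, we have $|L|_{\theta,T}\le C_\theta\|u_0\|_{\hh^{\beta_0}_p}$ and $|L|_{\theta,T}\to0$ as $T\to0$. Moreover $K<\infty$, $\G_T(w)\le K\|u_0\|_{\hh^{\beta_0}_p}$, and $\G_T(w)\to\|u_0\|_{\hh^{\beta_0}_p}$ as $T\to0$.
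\end{lemma}

\begin{proof}
By Lemma \ref{lem:block}, $\mu^{\beta_0}\|P_\mu u_0\|_p\le C\|u_0\|_{\hh^{\beta_0}_p}$. The bound for $|L|_{\theta,T}$ now follows from \eqref{heat} and \eqref{sum}.

Let $m_\theta(\xi)=|\xi|^\theta e^{c|\xi|_1-|\xi|^\kappa}$. On $\A_\mu$, the operator $m_\theta(\tau D)$ has norm at most $C(\tau\mu)^\theta e^{-\tau\mu}$. Summing over $\mu$ shows that $m_\beta(D)$ is bounded on $L^p$. If $\tau\mu\le1$, then $m_0(\tau D)$ is the exponential of an operator of norm at most $C\tau\mu$ on $\A_\mu$, so $m_0(\tau D)-I$ has norm at most $C\tau\mu$ there. Hence
\[
m_0(D)=\chi(D)+\sum_{\mu\le1}\big(m_0(D)-I\big)P_\mu+\sum_{\mu>1}m_0(D)P_\mu
\]
is also bounded on $L^p$. Thus $K<\infty$, and by dilation
\[
t^{\theta/\kappa}\|w(t)\|_{Gv(t,\beta_0+\theta,p)}=\big\|m_\theta(t^{1/\kappa}D)\Lambda^{\beta_0}u_0\big\|_p\le K\|u_0\|_{\hh^{\beta_0}_p},\qquad\theta\in\{0,\beta\}.
\]
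The two limits follow from the bounds on $\A_\mu$ when $u_0$ is a finite sum of blocks. They follow in general because such sums are dense in $\hh^{\beta_0}_p$.
\end{proof}

With $c=0$, the same argument gives the familiar fact that $e^{-t\Lambda^\kappa}$ is a bounded, strongly continuous semigroup on $L^r$ for $1<r<\infty$.

We turn to the nonlinear term. For $U^1,\dots,U^n\in X_T$ and $\vl=(\lambda_1,\dots,\lambda_n)\in\Q_+^n$, put
\[
g_{\mu,\vl}(s)=T_0P_\mu\prod_{i=1}^nT_iU^i_{\lambda_i}(s),\qquad \ell=\lambda_1+\dots+\lambda_n .
\]
Give this term the \emph{label} $\lambda=\min\{\mu,\ell\}\in\Q_+$. By Lemmas \ref{lem:block} and \ref{lem:prod}, it lies in $\A_\lambda$, and it vanishes unless $\mu/4\le\lambda\le\mu$. Let $N_\lambda(s)$ be the sum of all terms with label $\lambda$, and define $B=B(U^1,\dots,U^n)$ by
\[
B_\lambda(t)=\int_0^te^{-(t-s)\Lambda^\kappa}N_\lambda(s)\,ds .
\]

\begin{lemma}\label{lem:main}
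For $0\le\theta<\omega$,
\[
|B(U^1,\dots,U^n)|_{\theta,T}\le C_\theta\,T^\delta\prod_{i=1}^n\|U^i\|_T .
\]
In particular, $B$ is a bounded $n$-linear map from $X_T^n$ to $X_T$.
\end{lemma}

\begin{proof}
We may assume that $\|U^i\|_T=1$ for all $i$. Note that $\alpha_0+\frac{nd}q-\frac dp=\eta-\beta_0$ and $\alpha_i+\frac dp-\frac dq=\beta_0+\theta_i$. Since $\ell$ is the sum of the $\lambda_i$, Lemma \ref{lem:prod} and \eqref{bern} give, for each $\mu$,
\begin{equation}\label{key1}
\sum_{\vl}e^{bs^{1/\kappa}\ell}\|g_{\mu,\vl}(s)\|_p
\le C\mu^{\eta-\beta_0}\prod_{i=1}^n\sum_{\lambda_i}\lambda_i^{\beta_0+\theta_i}e^{bs^{1/\kappa}\lambda_i}\|U^i_{\lambda_i}(s)\|_p
\le C\mu^{\eta-\beta_0}s^{-\omega/\kappa}.
\end{equation}
At most three values of $\mu$ contribute to a given $N_\lambda$, and $\omega<\kappa$. So $N_\lambda$ is integrable on bounded subintervals of $(0,T]$, and $B_\lambda$ is well defined and continuous.

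For $h>0$ and a term with label $\lambda$, we have $(s+h)^{1/\kappa}\lambda\le s^{1/\kappa}\ell+h^{1/\kappa}\lambda$. The factor $e^{bh^{1/\kappa}\lambda}$ is absorbed by \eqref{heat}. Using $\mu/4\le\lambda\le\mu$, then \eqref{key1} and \eqref{sum}, we obtain
\begin{equation}\label{key2}
\begin{split}
\sum_{\mu,\vl}\lambda^{\beta_0+\theta}e^{b(s+h)^{1/\kappa}\lambda}\big\|e^{-h\Lambda^\kappa}g_{\mu,\vl}(s)\big\|_p
&\le C\sum_\mu\mu^{\beta_0+\theta}e^{-h^{1/\kappa}\mu/4}\sum_{\vl}e^{bs^{1/\kappa}\ell}\|g_{\mu,\vl}(s)\|_p\\
&\le Cs^{-\omega/\kappa}\sum_\mu\mu^{\eta+\theta}e^{-h^{1/\kappa}\mu/4}\\
&\le Cs^{-\omega/\kappa}h^{-(\eta+\theta)/\kappa}.
\end{split}
\end{equation}
Take $h=t-s$ and integrate in $s$. By \eqref{scal}, both $\omega$ and $\eta+\theta$ are less than $\kappa$, and
\[
t^{\theta/\kappa}\int_0^ts^{-\omega/\kappa}(t-s)^{-(\eta+\theta)/\kappa}\,ds=Ct^\delta .
\]
This proves the estimate. The last assertion follows because $n\ge2$ implies $\theta_i<\omega$.
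\end{proof}

\subsubsection*{\bf Proof of Theorem \ref{thm}.}
We may assume that $u_0\ne0$. Suppose that
\begin{equation}\label{small}
T^\delta\|L\|_T^{\,n-1}\le\epsilon_0,
\end{equation}
where $\epsilon_0>0$ is a small constant independent of $u_0$ and $T$. By Lemma \ref{lem:main}, the map $U\mapsto L+B(U,\dots,U)$ sends the ball $\|U\|_T\le2\|L\|_T$ into itself with Lipschitz constant at most $\frac12$. Let $U$ be its fixed point. Write $B=B(U,\dots,U)$, $v=\sum_\lambda B_\lambda$ and $u=w+v=\sum_\lambda U_\lambda$. By \eqref{togev} and Lemmas \ref{lem:main} and \ref{lem:lin}, if $\epsilon_0$ is small enough,
\begin{equation}\label{final}
\G_T(u)\le\G_T(w)+CT^\delta\|L\|_T^{\,n}\le\G_T(w)+\tfrac12\|u_0\|_{\hh^{\beta_0}_p}.
\end{equation}
On a shorter interval $(0,t]$, Lemma \ref{lem:main} gives $\|U\|_t\le\|L\|_t+\frac12\|U\|_t$, that is,
\begin{equation}\label{restrict}
\|U\|_t\le2\|L\|_t .
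\end{equation}
Hence the fixed points obtained for different $T$ are restrictions of one another.

By Lemma \ref{lem:lin}, for small $T$ we have both \eqref{small} and $\G_T(w)\le\frac32\|u_0\|_{\hh^{\beta_0}_p}$, so \eqref{final} gives the bound in (i). The same lemma shows that \eqref{small} holds whenever $T^\delta\|u_0\|_{\hh^{\beta_0}_p}^{n-1}$ is below a fixed constant. This gives the values of $T$ in (ii), and \eqref{final} gives the bound there. It remains to check that $u$ is a mild solution.

Fix $s>0$. The series $\sum_\lambda U_\lambda(s)$ converges to $u(s)$ in $\hh^{\beta_0}_p$, so $T_iu(s)=\sum_\lambda T_iU_\lambda(s)$ in $\mathcal S'$. The last series converges absolutely in $L^q$, because $\|T_iU_\lambda\|_q\le C\lambda^{\beta_0+\theta_i}\|U_\lambda\|_p$. We may therefore expand $\prod_iT_iu(s)$ in $L^{q/n}$. Since $1<q/n<\infty$, \eqref{Ti} yields
\[
G(u(s))=\sum_\mu\sum_{\vl}g_{\mu,\vl}(s)\qquad\text{in }\hh^{-\alpha_0}_{q/n}.
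\]
Apply $e^{-(t-s)\Lambda^\kappa}$. By \eqref{key2} with $\theta=0$, the resulting series converges absolutely in $\hh^{\beta_0}_p$, and the sum of the norms of its terms is at most $Cs^{-\omega/\kappa}(t-s)^{-\eta/\kappa}\|U\|_T^n$. This bound is integrable over $0<s<t$. Grouping the terms by label and integrating term by term gives \eqref{mild}.

Finally, $w$ is continuous in $\hh^{\beta_0}_p$, and we check that $v$ is too. For $0<t_1<t$, the bound just used gives
\[
\big\|v(t)-e^{-(t-t_1)\Lambda^\kappa}v(t_1)\big\|_{\hh^{\beta_0}_p}\le Ct_1^{-\omega/\kappa}(t-t_1)^{1-\eta/\kappa}\|U\|_T^n .
\]
Hence the oscillation of $v$ at a point $t_0>t_1$ is $O\big(t_1^{-\omega/\kappa}(t_0-t_1)^{1-\eta/\kappa}\big)$. Letting $t_1\uparrow t_0$ proves continuity at $t_0$. At the origin, $\|v(t)\|_{\hh^{\beta_0}_p}\le Ct^\delta\|U\|_t^n\to0$ by \eqref{restrict} and Lemma \ref{lem:lin}. \qed

\subsection{Nonexistence for rough data}
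The following argument is a version of the usual test function method. It plays no part in the proof of Theorem \ref{thm}.

\subsubsection*{\bf Proof of Proposition \ref{prop}.}
Choose $a>d/p$. If $\beta_0<-d/p$, require also that $2a<\frac dp-\beta_0$. Let $\langle x\rangle=(1+|x|^2)^{1/2}$ and $f=P_2(\langle x\rangle^{-a}\cos x_1)$. Then $f\in\A_2\subset\hh^{\beta_0}_p$. For $0\le s\le T$, the kernels of $e^{s\Delta}P_2$ are bounded in $\mathcal S$, and their symbols equal $e^{-s}$ on $|\xi|=1$. Hence, uniformly in $s$,
\[
e^{s\Delta}f=e^{-s}\langle x\rangle^{-a}\cos x_1+O(\langle x\rangle^{-a-1}).
\]
It follows that the nondecreasing function $J(R)=\int_0^T\int_{|x|<R}(e^{s\Delta}f)_+^2\,dx\,ds$ is bounded below by a positive multiple of $\max\{1,R^{d-2a}\}$ for large $R$.

Suppose that $u$ is a solution. Then $v(t)=u(t)-\varepsilon e^{t\Delta}f=\int_0^te^{(t-s)\Delta}u(s)^2\,ds$ is nonnegative, so $u(s)^2\ge\varepsilon^2(e^{s\Delta}f)_+^2$. Let $\varphi_R(x)=e^{-|x|^2/R^2}$. For $R^2\ge T$, the function $e^{(T-s)\Delta}\varphi_R$ is bounded below on $\{|x|<R\}$ by a positive constant depending only on $d$. Therefore
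\[
\varepsilon^2J(R)\le C\langle v(T),\varphi_R\rangle
=CR^{\beta_0+d/p'}\big\langle\Lambda^{\beta_0}v(T),\ R^{-d/p'}(\Lambda^{-\beta_0}\varphi_1)(\cdot/R)\big\rangle .
\]
The last pairing tends to zero as $R\to\infty$, since normalized dilates of an $L^{p'}$ function tend weakly to zero. Thus $J(R)=o(R^{\beta_0+d/p'})$. But $\beta_0+d/p'\le\max\{0,d-2a\}$, which contradicts the lower bound. \qed

\section{PROOF OF THE APPLICATION}

\subsubsection*{\bf Proof of Corollary \ref{cor}.}
Let $\theta=\zeta-\beta_c>0$. By \eqref{bern}, the inequality $x^\theta\le C_\theta e^{bx}$, Lemmas \ref{lem:lin} and \ref{lem:main}, and \eqref{small},
\[
t^{\theta/\kappa}\|\Lambda^\zeta u(t)\|_p\le C_\zeta\big(|L|_{\theta,\infty}+|B|_{0,\infty}\big)\le C_\zeta\|u_0\|_{\hh^{\beta_c}_p}. \qed
\]

\section{APPENDIX}

We prove Lemma \ref{lem:block}. The estimates are classical; see \cite{Ni} and \cite[Chapter 2]{BCD}. If $m$ is smooth and supported in a fixed ball, integration by parts gives
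\begin{equation}\label{ker}
|\mathcal F^{-1}m(x)|\le C(1+|x|^2)^{-d}\|m\|_{C^{2d}} .
\end{equation}
So every Lebesgue norm of $\mathcal F^{-1}m$ is at most $C\|m\|_{C^{2d}}$.

\subsection{The multipliers}
By dilation we may take $\lambda=\mu=1$. Let $\psi$ be a smooth function supported in $\{\frac18\le|\xi|\le2\}$ and equal to $1$ near $\{\frac14\le|\xi|\le1\}$. The bounds for $\Lambda^\zeta$ and $P_\mu$ follow from Young's inequality and \eqref{ker}, applied to $\psi|\xi|^\zeta$ and to the symbol of $P_1$. The bound for $e^{-t\Lambda^\kappa}$ follows in the same way, because $\kappa>1$ gives
\[
\big\|\psi e^{-t|\xi|^\kappa}\big\|_{C^{2d}}\le C(1+t)^{2d}e^{-8^{-\kappa}t}\le Ce^{-(b+1)t^{1/\kappa}} .
\]
Next, $(1-|\xi_j|/2)_+$ is the Fourier transform of a probability measure $\nu_j$, namely the Fej\'er kernel on the $x_j$-axis. For $|\xi|\le2$ we have $|\xi|_1=2\sum_j(1-\hat\nu_j(\xi))$. Thus $\Lambda_1$ acts on $\A_1$ by convolution with a measure of total variation at most $4d$. This gives the bound for $\Lambda_1$, and the exponential series then gives the bound for the Gevrey norm.

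\subsection{The operators $T_i$}
Let $f\in\A_\lambda$. By \eqref{Ti}, $\|T_if\|_p\le C\|\Lambda^{\alpha_i}f\|_p\le C\lambda^{\alpha_i}\|f\|_p$. It remains to locate the spectrum of $T_if$. For Fourier multipliers there is nothing to prove. In general we use the idea behind the real Paley--Wiener theorem \cite{Bang}. If $\hat\varphi\in C_c^\infty(\R^d\setminus\{0\})$ and $k\in\Z$, then \eqref{Ti} gives
\[
|\langle T_if,\varphi\rangle|=|\langle T_i\Lambda^kf,\Lambda^{-k}\varphi\rangle|\le C\|\Lambda^{k+\alpha_i}f\|_p\,\|\Lambda^{-k}\varphi\|_{p'} .
\]
Suppose that $\hat\varphi$ is supported in $\{|\xi|\ge R_2\}$, where $\lambda<R_1<R_2$. Use a cutoff supported in $\{0<|\xi|\le R_1\}$ and equal to $1$ near the spectrum of $f$. By \eqref{ker}, the right side is $O(|k|^{4d}(R_1/R_2)^k)$, which tends to zero as $k\to+\infty$. If instead $\hat\varphi$ is supported in $\{|\xi|\le R_2\}$, where $R_2<R_1<\lambda/4$, a cutoff supported in $\{|\xi|\ge R_1\}$ gives the same bound as $k\to-\infty$. So the spectrum of $T_if$ lies in $\{\lambda/4\le|\xi|\le\lambda\}\cup\{0\}$. The part at the origin is a polynomial in $L^p$, hence zero. \qed

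\end{document}
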